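\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\CO}{{\cal O}}
\newcommand{\CS}{{\cal S}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the maximal length of separable quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The length of a separable state is the least number of pure
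product states of which it is a mixture. Carath\'eodory's theorem bounds
it by the square of the total dimension, and the true order of growth of
the maximal length has been an open problem.

We show that on $\C^2\otimes\C^n$ the maximal length differs by at most
$3n/2$ from the largest finite number of zeros of a non-negative
polynomial of degree $n$ on the two-sphere. It therefore lies between
$(\frac23-o(1))n^2$ and $(\frac34+o(1))n^2$. The proof treats an
entanglement witness as a set of discrete Nahm data and studies its
spectral curve in $\IP_1\times\IP_1$. A separate argument shows that
Carath\'eodory's bound is asymptotically attained when both factors are
large, and also for many qubits.

\vspace{12pt}

\noindent AMS Classification scheme numbers 81P40, 14P25, 52A20
\end{abstract}

\section{Introduction}

Two counting problems are compared in this paper. The first comes from
quantum information, and asks how many pure product states may be needed
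to write down a separable state. The second comes from real algebraic
geometry, and asks how many isolated zeros a non-negative polynomial can
have on the sphere. They are connected by the spectral curve which Murray
and Singer \cite{MS} introduced in order to integrate the discrete Nahm
equations.

An entanglement witness for a qubit coupled to an $n$-level system is a
matrix of sections of $\CO(1,1)$ over $\IP_1\times\IP_1$, so it has a
spectral curve. The product states on which the witness vanishes lie over
the real points of that curve. We shall use this to prove that the two
problems have the same answer up to an error linear in $n$, the answer
itself being quadratic. Together with a lower bound for larger systems,
this determines the order of growth of the maximal length for all
bipartite systems.

No knowledge of quantum theory or of integrable systems is assumed.

\subsection{Lengths of separable states}

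Let $H=\C^{d_1}\otimes\cdots\otimes\C^{d_N}$, where $N\geq2$ and
$d_i\geq 2$, and put $d=\dim H$. A \emph{product vector} is a vector
$v_1\otimes\cdots\otimes v_N$. An operator $\rho$ on $H$ is
\emph{separable} if it is a finite sum of operators $vv^*$ with $v$ a
product vector, and its \emph{length} $\ell(\rho)$ is the least number of
terms in such a sum. (States are normalized to have trace one, but this
does not affect the length and we shall ignore it.) The \emph{maximal
length} of the system is
$$
L(d_1,\ldots,d_N)=\max\{\ell(\rho): \rho\mbox{ separable}\}.
$$

Carath\'eodory's theorem gives $L\leq d^2$; see \cite{Ho,U}. The length
is at least the rank, and DiVincenzo, Terhal and Thapliyal \cite{DTT}
showed that it can be larger. The known exact values are $L(2,2)=4$
\cite{STV,Wo} and $L(2,3)=6$ \cite{CD1}. Chen and Djokovi\'c
\cite{CD2,CD3} studied $L$ systematically, and a count of parameters led
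them to
\begin{equation}\label{old}
\left\lceil\frac{d^2}{1+2\sum(d_i-1)}\right\rceil\leq L\leq d^2 .
\end{equation}
For $\C^2\otimes\C^n$ this reads $2n\leq L(2,n)\leq4n^2$. It was
conjectured that $2n$ is the true value, until Ha and Kye \cite{HK1}
found a state of length $10$ on $\C^2\otimes\C^4$. Decompositions of a
special class of states on $\C^2\otimes\C^n$ have recently been studied in
\cite{VM}. To our knowledge, however, neither side of (\ref{old}) has been
improved in order of magnitude. In particular it was not known whether
$L(2,n)$ grows linearly or quadratically.

\subsection{Curves with finitely many real points}

Let $\Sigma$ be the unit sphere in $\R^3$. We write $\delta_n$ for the
largest number of zeros on $\Sigma$ of a real polynomial of degree at most
$n$ which is non-negative on $\Sigma$ and has only finitely many zeros
there. Equivalently, $\delta_n$ is the largest finite number of real
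points of a real curve of bidegree $(n,n)$ on the complexified sphere.

The corresponding problem in the projective plane was studied by Choi,
Lam and Reznick \cite{CLR}. For degree $2k$, Petrowsky's inequality
\cite{Pe} gives the upper bound $\frac32k(k-1)+1$. In the other direction
we shall quote the following result of Brugall\'e, Degtyarev, Itenberg
and Mangolte \cite{BDIM}:
\begin{quote}
$(*)$ As $k\to\infty$, there exist non-negative ternary forms of degree
$2k$ whose zero sets in $\R\IP_2$ are finite and have at least
$(\frac43-o(1))k^2$ points.
\end{quote}
The sharp constant is not known, either in the plane or on the sphere.

\subsection{Statement of results}

Our main result is the following comparison.

\begin{theorem}\label{th1}
For every $n\geq2$,
$$
\delta_n\leq L(2,n)\leq\delta_n+\tfrac32 n .
$$
\end{theorem}

The same method gives explicit bounds.

\begin{theorem}\label{th2}
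For every $n\geq2$,
$$
n\lfloor n/2\rfloor\leq L(2,n)\leq3\lceil n/2\rceil^2+2 .
$$
Moreover $L(2,n)\geq(\frac23-o(1))n^2$ as $n\to\infty$.
\end{theorem}

Thus $L(2,n)$ is quadratic, and asymptotically it lies between $1/6$ and
$3/16$ of Carath\'eodory's bound. For $n=4$ the upper bound drops from
$64$ to $14$. We do not determine the asymptotic constant. By
Theorem~\ref{th1}, that question is equivalent to the corresponding one
for $\delta_n$.

Larger systems behave differently.

\begin{theorem}\label{th3}
Put $s=\sum(d_i-1)$ and $\nu=s!/\prod(d_i-1)!$. Then
$$
L(d_1,\ldots,d_N)\geq\min\{(d-s)^2,\ \nu-1\}.
$$
\end{theorem}

This says nothing new for $\C^2\otimes\C^n$, where $\nu=n$. Combined with
Theorem~\ref{th2}, it settles the order of growth in the bipartite case.

\begin{corollary}\label{cor}
(a) If $m,n\geq8$ then $L(m,n)\geq((m-1)(n-1)+1)^2$. In particular
$L(m,n)/(mn)^2\to1$ as $\min(m,n)\to\infty$.

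(b) For $N\geq9$ qubits, $(2^N-N)^2\leq L(2,\ldots,2)\leq4^N$.

(c) For all $m,n\geq2$ we have $(mn)^2/147\leq L(m,n)\leq(mn)^2$.
\end{corollary}

In \S\ref{spec} we bound the length of a state in terms of the spectral
curve of a witness. In \S\ref{def} we deform that curve into one with
finitely many real points, pass back from curves to states, and prove
Theorems~\ref{th1} and \ref{th2}. Theorem~\ref{th3} and
Corollary~\ref{cor} are proved in \S\ref{large}.

\subsection{Relation to Nahm data and moment problems}

This subsection records where the ideas come from, and is not needed for
the proofs.

In \cite[\S2]{MS} four $n\times n$ matrices are assembled into a map
$\C^n\otimes\CO(-1,-1)\to\C^n\otimes\CO$ over $\IP_1\times\IP_1$. Its
determinant defines the spectral curve, and its cokernel is a sheaf on
that curve. When the curve is smooth, the nullity is one and the sheaf is
a line bundle. For a hyperbolic monopole the curve is real and avoids the
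sphere of real points. We use the same dictionary in the opposite
situation: our curves touch the real sphere as often as possible, and the
nullity is controlled by their singularities. The discrete time evolution
of \cite{MS} is not required.

Several devices are borrowed from the scalar moment problem. Bounding a
Carath\'eodory number from below by means of a non-negative polynomial
with finitely many zeros is standard; see Reznick \cite{Re} and di Dio and
Kummer \cite{DK}. Forcing a separable decomposition by allowing only
finitely many product vectors is the method of Ha and Kye \cite{HK1,HK2}.
Riener and Schweighofer \cite{RS} obtained upper bounds for scalar
quadrature rules by solving an optimization problem and applying the
theorems of B\'ezout and Petrowsky. What is needed beyond this, and what
occupies most of the paper, is the treatment of matrix-valued measures.
There the dual optimizer may have a large kernel, at single points or
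along whole curves.

\section{Witnesses and spectral curves}
\label{spec}

\subsection{Notation}

Let $Q\subset\IP_3$ be the quadric $x_0^2=x_1^2+x_2^2+x_3^2$. It is
isomorphic to $\IP_1\times\IP_1$, with hyperplane bundle $\CO(1,1)$.
Complex conjugation interchanges the two rulings, and its fixed set is the
sphere $\Sigma$, on which we put $x_0=1$. A \emph{form of degree $n$} is a
section of $\CO(n,n)$. Restriction to $\Sigma$ identifies the real forms
of degree $n$ with the functions on $\Sigma$ given by real polynomials of
degree at most $n$.

A non-zero real form is a product of forms irreducible over $\R$, and
these are of two kinds. If such a form has infinitely many zeros on
$\Sigma$, it is irreducible over $\C$ and changes sign at all but finitely
many of them. Otherwise it has constant sign on $\Sigma$. Hence a
non-zero form which is non-negative on $\Sigma$ can be written
\begin{equation}\label{fact}
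E\,G_1^{2e_1}\cdots G_h^{2e_h},
\end{equation}
where the $G_i$ are non-proportional irreducible forms of the first kind,
and $E$ is as in the next definition.

\begin{definition}
A real form $E$ is \emph{finite} if it is non-negative on $\Sigma$ and
has only finitely many zeros there. Its \emph{weight} is
$w(E)=\frac12\sum_{x\in\Sigma}\ord_xE$.
\end{definition}

The order of a finite form at a point of $\Sigma$ is even, so $w(E)$ is an
integer, at least equal to the number of zeros.

The projections of rank one on $\C^2$ are
$$
P_x=\frac12\begin{pmatrix}1+x_3&x_1-ix_2\\ x_1+ix_2&1-x_3\end{pmatrix},
\qquad x\in\Sigma,
$$
so separable operators on $\C^2\otimes\C^n$ are sums of terms
$P_x\otimes yy^*$. The traces of the terms are bounded by the trace of the
sum. By compactness, therefore,
\begin{equation}\label{closed}
\{\rho:\ell(\rho)\leq k\}\mbox{ is closed for every }k .
\end{equation}

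\subsection{Positive pencils and spectral curves}

A \emph{pencil} is a matrix $W(x)=\sum_{a=0}^3x_aW_a$ with hermitian
$n\times n$ coefficients. Pencils correspond to real linear functionals
on the hermitian operators on $\C^2\otimes\C^n$, by the rule
$$
\langle W,P_x\otimes yy^*\rangle=y^*W(x)y .
$$
We call $W$ \emph{positive} if $W(x)\geq0$ for all $x\in\Sigma$. Positive
pencils are the functionals which are non-negative on separable
operators, and so include all entanglement witnesses. If $\det W$ is not
identically zero, it is a form of degree $n$ and defines the
\emph{spectral curve} of $W$.

The determinant of a positive pencil may well vanish identically. The
next lemma allows us to avoid this, at the cost of a few product states
over one point. It will be used twice, so we state it in some generality.

Let $X\subset\Sigma\times\C^n$ be a closed set whose fibres $X_x$ are
linear subspaces. Write $\CS_X$ for the closed convex cone generated by
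the operators $P_x\otimes yy^*$ with $(x,y)\in X$.

\begin{lemma}\label{peel}
Let $o\in\Sigma$ satisfy $X_o\neq0$, and let $\rho$ lie in the relative
interior of $\CS_X$. Then there are a pencil $W$ and a decomposition
$\rho=P_o\otimes A+\rho'$ such that
\begin{quote}
(i) $y^*W(x)y\geq0$ for all $(x,y)\in X$;

(ii) $W(o)$ is positive definite on $X_o$;

(iii) $A\geq0$ has its range in $X_o$, $\rho'\in\CS_X$ and
$\langle W,\rho'\rangle=0$.
\end{quote}
\end{lemma}

\begin{proof}
Among the matrices $A\geq0$ with range in $X_o$ and
$\rho-P_o\otimes A\in\CS_X$, which form a non-empty compact set, choose
one of maximal trace $t$. Put $\rho'=\rho-P_o\otimes A$. The convex set
$$
\Omega=\{\rho-P_o\otimes B: B\geq0,\ \mbox{range}\,B\subset X_o,\ \tr B>t\}
$$
lies in the linear span of $\CS_X$ and does not meet $\CS_X$. So there is
a non-zero functional on this span which is non-negative on $\CS_X$ and
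non-positive on $\Omega$. Extend it to a pencil $W$. Then (i) holds, and
$\langle W,\rho\rangle>0$ because $\rho$ is an interior point. For a unit
vector $y\in X_o$, taking $B=(t+1)yy^*$ gives
$(t+1)\,y^*W(o)y\geq\langle W,\rho\rangle>0$, which is (ii). Finally
$\rho'$ lies both in $\CS_X$ and in the closure of $\Omega$, so
$\langle W,\rho'\rangle=0$.
\end{proof}

The nullity of a positive matrix is related to its determinant as follows.

\begin{lemma}\label{null}
Let $M(t)$ be a positive semi-definite hermitian matrix depending
smoothly on $t$ in a neighbourhood of $0\in\R^p$. If $M(0)$ has nullity
$k$, then $\det M(t)=O(|t|^{2k})$.
\end{lemma}

\begin{proof}
Choose a basis whose first $k$ vectors span $\ker M(0)$. The first $k$
diagonal entries are non-negative and vanish at $0$, so each is
$O(|t|^2)$. By Hadamard's inequality the determinant lies between zero and
the product of the diagonal entries.
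\end{proof}

In particular, a positive pencil satisfies
\begin{equation}\label{ordnull}
2\dim\ker W(x)\leq\ord_x\det W\qquad(x\in\Sigma).
\end{equation}

\subsection{The kernel along a real component}

Fix a positive pencil $W$ with $\det W\not\equiv0$, and factorize $\det W$
as in (\ref{fact}). Let $G$ be one of the $G_i$, of degree $g$ and with
exponent $2e$, and let $C\subset Q$ be the curve $G=0$. Put
$$
X=\{(x,y): x\in C\cap\Sigma,\ W(x)y=0\}.
$$

\begin{proposition}\label{curve}
Every element of $\CS_X$ has length at most $ng+e$.
\end{proposition}

\begin{proof}
Let $j\geq1$ be the nullity of $W$ at the general point of $C$. Since
$C\cap\Sigma$ is infinite, we can choose $o\in C\cap\Sigma$ which is a
smooth point of $C$, lies on no other component of the spectral curve, and
has $\dim X_o=j$. Then $j\leq e$ by (\ref{ordnull}).

By (\ref{closed}) it is enough to treat $\rho$ in the relative interior of
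$\CS_X$. Lemma~\ref{peel} gives a second pencil $W'$ and a decomposition
$\rho=P_o\otimes A+\rho'$, with $A$ of rank at most $j$. For
$x\in C\cap\Sigma$ let $N_x$ be the null space of the positive
semi-definite form which $W'(x)$ induces on $X_x$. Since
$\langle W',\rho'\rangle=0$, the operator $\rho'$ is a finite sum
$\sum P_x\otimes A_x$ in which $A_x\geq0$ has its range in $N_x$. So it
suffices to prove that
\begin{equation}\label{sumN}
\sum_{x\in C\cap\Sigma}\dim N_x\leq ng .
\end{equation}

Let $\Delta$ be the coefficient of $\eps^j$ in $\det(W+\eps W')$, which is
a form of degree $n$. Let $p$ be a point of the normalization $\tilde C$
lying over $x\in C\cap\Sigma$. We claim that the pull-back of $\Delta$ to
$\tilde C$ satisfies
\begin{equation}\label{claim}
\ord_p\Delta\geq\dim N_x,\qquad\mbox{and}\qquad
\ord_p\Delta\geq2\dim N_x\ \mbox{ if $p$ is real.}
\end{equation}

Take a local coordinate $t$ at $p$, and regard $W$ and $W'$ as matrices
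over the discrete valuation ring $\C\{t\}$. The right and left kernels of
$W$ are direct summands of rank $j$. Hence there are invertible matrices
$U$ and $V$ over this ring with
$$
UWV=\begin{pmatrix}M&0\\0&0\end{pmatrix},\qquad
UW'V=\begin{pmatrix}*&*\\ *&M'\end{pmatrix},
$$
where $M'$ is of size $j$. Taking the coefficient of $\eps^j$ in the
determinant gives
\begin{equation}\label{prod}
\Delta\cdot\det U\det V=\det M\det M' .
\end{equation}
If $k=\dim X_x$, then $M(0)$ has nullity $k-j$. The last $j$ columns of
$V(0)$ span a $j$-dimensional subspace $K$ of $X_x$. As $W(x)$ is
hermitian, the last $j$ rows of $U(0)$ are adjoints of vectors in $X_x$.
Now $y^*W'(x)z=0$ whenever $y\in X_x$ and $z\in N_x$, so the nullity of
$M'(0)$ is at least
$$
\dim(K\cap N_x)\geq\dim N_x-(k-j).
$$
The nullities of $M(0)$ and $M'(0)$ therefore add up to at least
$\dim N_x$. The order of a determinant is at least the nullity, so
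(\ref{prod}) gives the first part of (\ref{claim}).

If $p$ is real, choose $t$ so that conjugation acts by $t\mapsto\bar t$,
and take $U(t)=V(\bar t)^*$. For real $t$ the matrix $M(t)$ is positive
semi-definite because $W$ is positive, and $M'(t)$ is positive
semi-definite by Lemma~\ref{peel}(i). Lemma~\ref{null} now gives the
second part of (\ref{claim}).

At the point over $o$, the matrix $M(0)$ is invertible, and so is $M'(0)$
by Lemma~\ref{peel}(ii). Thus $\Delta$ is not identically zero on
$\tilde C$, and has $2ng$ zeros there, counted with multiplicity. Over
every $x\in C\cap\Sigma$ there is either a real point of $\tilde C$ or a
pair of conjugate points. So (\ref{claim}) implies (\ref{sumN}).
\end{proof}

We can now bound the maximal length in terms of curves alone.

\begin{theorem}\label{bound}
There are an integer $\gamma$ with $0\leq2\gamma\leq n$, and a finite form
$E$ of degree $n-2\gamma$, such that
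$$
L(2,n)\leq n+(n+1)\gamma+w(E).
$$
\end{theorem}

\begin{proof}
By (\ref{closed}), the operators of maximal length form a relatively open
subset of the separable cone, so one of them, $\rho$, is an interior
point. Apply Lemma~\ref{peel} with $X=\Sigma\times\C^n$. We obtain a
positive pencil $W$ with $\det W(o)\neq0$, and $\rho=P_o\otimes A+\rho'$.
Here $P_o\otimes A$ has length at most $n$, and $\rho'$ is a sum of terms
$P_x\otimes yy^*$ with $W(x)y=0$.

Factorize $\det W$ as in (\ref{fact}). Let $g_i$ be the degree of $G_i$
and put $\gamma=\sum e_ig_i$, so that $E$ has degree $n-2\gamma$. Assign
each term of $\rho'$ to a curve $G_i=0$ through its point $x$, if there is
one. By Proposition~\ref{curve}, these terms can be replaced by at most
$\sum(ng_i+e_i)\leq(n+1)\gamma$ terms. At the point $x$ of any remaining
term, $\det W$ and $E$ have the same order. By (\ref{ordnull}), the
remaining terms can be replaced by at most $w(E)$ terms.
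\end{proof}

\section{Deformations of the spectral curve}
\label{def}

Theorem~\ref{bound} counts zeros with weights, and makes an allowance for
real components. We now show that both contributions can be converted
into distinct zeros of a single finite form.

\subsection{Independent conditions}

\begin{lemma}\label{red}
For every finite form there is a reduced finite form of the same degree
and weight, with at least as many zeros.
\end{lemma}

\begin{proof}
Write the form as a product of finite forms irreducible over $\R$,
repetitions allowed. Replace the factors without real zeros by distinct
positive linear forms, of the same total degree. Move the other factors by
rotations of $\Sigma$, so that their zero sets become disjoint. No two
factors are now proportional, and the weight is additive.
\end{proof}

The next lemma is the classical independence of adjoint conditions.

\begin{lemma}\label{jets}
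Let $E$ be a reduced form of degree $d\geq1$, and let $p_1,\ldots,p_N$ be
distinct points at which it has orders $m_i\geq2$. Then there is a form of
degree $d$ with arbitrarily prescribed Taylor polynomials of order $m_i-2$
at the $p_i$. If the points and polynomials are real, so may the form be.
\end{lemma}

\begin{proof}
Let $\pi:Q'\to Q$ be the blow-up of the $p_i$, with exceptional curves
$Z_i$. Let $C'$ be the strict transform of the curve $E=0$, and put
$B=\pi^*\CO(2,2)$. Adjunction gives the exact sequence
$$
0\to\omega_{Q'}\otimes B\to
\pi^*\CO(d,d)\bigl(-\textstyle\sum(m_i-1)Z_i\bigr)\to
\omega_{C'}\otimes B\to0 .
$$
The group $H^1$ of the first term is dual to $H^1(Q,\CO(-2,-2))=0$. That
of the last is dual to $H^0(C',B^{-1})$, which vanishes because $C'$ is
reduced and $B$ has positive degree on each component. So the middle term
has no $H^1$. Equivalently $H^1(Q,{\cal I}(d,d))=0$, where ${\cal I}$ is
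the ideal of functions vanishing to order $m_i-1$ at each $p_i$. This
proves the first assertion, and the second follows by taking real parts.
\end{proof}

\subsection{From a spectral curve to a finite curve}

\begin{proposition}\label{split}
Let $E$ be a finite form of degree $d\geq0$, let $\gamma\geq0$, and put
$n=d+2\gamma$. Then $\delta_n\geq w(E)+n\gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{red} we may assume that $E$ is reduced. We shall construct a
family of forms of degree $n$ depending on $w(E)$ parameters, and choose
the parameters so that $w(E)$ local minima are all zero.

\medskip
\noindent\emph{Local models.} Let $p$ be a zero of $E$, of order $2j$.
Projection to the tangent plane gives coordinates $u=(a,b)$ centred at
$p$. The leading term $E^0$ of $E$ is a non-negative binary form of degree
$2j$, and we choose the axes so that $E^0(1,0)\neq0$.

If $j=1$, put $g=0$ and $\lambda_1=1$.

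If $j\geq2$, write $E^0=|q|^2$ on $\R^2$, with $q$ a complex binary form
of degree $j$. Choose distinct real numbers $a_1,\ldots,a_j$ with sum
zero. Then
$$
r(a)=q(1,0)\Bigl(\prod_k(a-a_k)-a^j\Bigr)
$$
has degree at most $j-2$. Define $f$ and $g$ by
$$
f=|q(a,b)+r(a)|^2+b^2(1+a^2+b^2)^{j-2}=E^0+g .
$$
The polynomial $g$ has degree at most $2j-2$. Its part $g^0$ of degree
$2j-2$ is positive at every non-zero real zero of $E^0$, since at such a
point $q=0$ and $b\neq0$. The function $f$ is non-negative and vanishes
exactly at the points $(a_k,0)$. It is also bounded below by a positive
multiple of $|u|^{2j-2}$ for large $|u|$: use the first summand in a
narrow cone about the axis $b=0$, and the second elsewhere.

Let $\lambda_1(a),\ldots,\lambda_j(a)$ be the Lagrange polynomials for the
$a_k$, which have degree $j-1<2j-2$. Choose disjoint closed discs
$\beta_k$ about the points $(a_k,0)$, with
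$|\lambda_k-1|+\sum_{l\neq k}|\lambda_l|\leq\frac12$ on $\beta_k$. If
$\tau>0$ is small and all $|s_l|\leq\tau$, then
$f_s=f+\sum s_l\lambda_l$ is positive outside the interiors of the
$\beta_k$. Moreover
\begin{equation}\label{signs}
\min_{\beta_k}f_s\geq\tau/2\ \mbox{ if }s_k=\tau,\qquad
\min_{\beta_k}f_s\leq-\tau\ \mbox{ if }s_k=-\tau .
\end{equation}
Fix one $\tau$ which serves for all the zeros of $E$. Each zero
contributes $j$ parameters, so altogether $s$ ranges over the cube
$[-\tau,\tau]^{w(E)}$.

\medskip
\noindent\emph{The family.} For $0<\eps\leq1$, Lemma~\ref{jets} provides
a real form $K$ of degree $d$ whose Taylor polynomial of order $2j-2$ at
each zero $p$ is $\eps^{2j}(g+\sum s_l\lambda_l)(u/\eps)$. We take $K$ to
depend linearly on these polynomials, with $K=0$ if $E$ has no zeros. All
the prescribed coefficients are $O(\eps^2)$. Hence $K=O(\eps^2)$, and near
$p$
\begin{equation}\label{K}
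K(u)=\eps^{2j}\Bigl(g+\sum s_l\lambda_l\Bigr)(u/\eps)
+O(\eps^2|u|^{2j-1}).
\end{equation}
Here and below the implied constants are independent of $\eps$, $s$ and
$u$.

Next choose distinct $c_1,\ldots,c_\gamma\in(-1,1)$ such that the circles
$x_3=c_k$ contain no zero of $E$, and put $G=\prod(x_3-c_k)$. Let
$\theta(x_3)=(1-x_3^2)^{n/2}$, and let $\psi(x_3)$ be the polynomial of
degree less than $2\gamma$ which agrees with $\theta$ to first order at
each $c_k$. In terms of the longitude $\varphi$ on $\Sigma$, the form
$h=\re(x_1+ix_2)^n+\psi(x_3)$ of degree $n$ satisfies
\begin{equation}\label{h}
h=\theta\,(1+\cos n\varphi)+G^2h_1 ,
\end{equation}
where $h_1=(\psi-\theta)/G^2$ is bounded. If $\gamma=0$ we take $G=1$ and
$h=0$ instead, and omit the first term of (\ref{h}). Fix a positive
integer $\kappa$ larger than the order of every zero of $E$, and define
$$
F=G^2(E+K)+\eps^\kappa h .
$$
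This is a real form of degree $n$.

\medskip
\noindent\emph{The sign of $F$.} About each zero $p$ take the disc
$B_p=\{|u|\leq\varrho\}$, where $\varrho$ is small and independent of
$\eps$. These discs are disjoint from each other and from the circles.
Outside them $E$ is bounded away from zero. So (\ref{h}) shows that, for
small $\eps$, the form $F$ is non-negative there and vanishes exactly at
the $n\gamma$ points where $G=0$ and $\cos n\varphi=-1$.

On $B_p$ we study $\Psi=F/G^2=E+K+O(\eps^\kappa)$. If $j=1$, then
(\ref{K}) gives
$$
\Psi=E+\eps^2(s_1+O(\varrho))+O(\eps^\kappa).
$$
When $\varrho$ and $\eps$ are small, the minimum of $\Psi$ on
$B_{p,1}:=B_p$ is therefore positive for $s_1=\tau$ and negative for
$s_1=-\tau$.

Suppose that $j\geq2$, and let $R$ be large. On the annulus
$R\eps\leq|u|\leq\varrho$, equation (\ref{K}) gives
$$
K=\eps^2\Bigl(g^0(u)+O\bigl((R^{-1}+\varrho)|u|^{2j-2}\bigr)\Bigr).
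$$
Choose a conical neighbourhood $\Gamma$ of the non-zero real zeros of
$E^0$ on which $g^0\geq2c|u|^{2j-2}$, for some $c>0$. If $R$ is large and
$\varrho$ small, then on the part of the annulus in $\Gamma$ we have
$E\geq0$ and $K\geq c\eps^2|u|^{2j-2}$. On the rest of the annulus $E$ is
bounded below by a positive multiple of $|u|^{2j}$, while
$K=O(R^{-2}|u|^{2j})$. In both cases $E+K$ is at least a positive multiple
of $\eps^{2j}$. Since $\kappa>2j$, it follows that $\Psi>0$ on the annulus
for small $\eps$.

Fix such $R$ and $\varrho$, with the $\beta_k$ inside $\{|v|<R\}$. For
$|v|\leq R$ we have
$$
\eps^{-2j}\Psi(\eps v)=f_s(v)+O(\eps).
$$
Thus, for small $\eps$, the function $\Psi$ is positive on $B_p$ outside
the discs $B_{p,k}:=\eps\beta_k$. By (\ref{signs}), its minimum on
$B_{p,k}$ is positive for $s_k=\tau$ and negative for $s_k=-\tau$.

\medskip
\noindent\emph{Choice of the parameters.} Fix a small $\eps$. The minima
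of $\Psi$ on the $w(E)$ discs $B_{p,k}$ define a continuous map from the
cube of parameters to $\R^{w(E)}$. Each component has opposite signs on
the corresponding pair of opposite faces. By the Poincar\'e--Miranda
theorem, all the components vanish at some point of the cube. For this
value of $s$, the form $F$ is non-negative on $\Sigma$ and has at least
$w(E)+n\gamma$ zeros.

It remains to check that the zeros are finite in number. Those in $B_p$
are critical points of $\Psi$. As $E$ is reduced, $p$ is an isolated
critical point of the holomorphic function $E$. Provided $\varrho$ is
small, there is therefore a closed complex ball about $p$, with $B_p$ in
its interior, on which $\Psi$ is holomorphic and $E$ has no other critical
point. On this ball $\Psi\to E$ as $\eps\to0$, together with its
derivatives and uniformly in $s$. For small $\eps$ the critical set of
$\Psi$ then avoids the boundary. It is a compact analytic subset of the
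open ball, and so is finite.
\end{proof}

\subsection{From a finite curve to a state}
\label{state}

We now complete the proof of Theorem~\ref{th1}. Theorem~\ref{bound} and
Proposition~\ref{split} give
$$
L(2,n)\leq n+\gamma+\delta_n\leq\delta_n+\tfrac32n ,
$$
so only the lower bound remains.

Let $F$ be a finite form of degree $n$ with zeros $p_1,\ldots,p_N$. By
Lemma~\ref{red} we may take $F$ to be reduced. Then, by Lemma~\ref{jets},
forms of degree $n$ take arbitrary values at the $p_i$.

Identify $\C^n$ with the symmetric power $S^{n-1}\C^2$, so that
$S^n\C^2\subset\C^2\otimes\C^n$, and consider the separable operator
$$
\rho=\sum_{i=1}^NP_{p_i}^{\otimes n}.
$$
Every vector in a decomposition of $\rho$ lies in the range of $\rho$, and
hence in $S^n\C^2$. A symmetric tensor of the form $a\otimes y$ lies on
the line $\C a$ in its first slot, hence in every slot, and so is a
multiple of $a^{\otimes n}$. Any decomposition of $\rho$ is therefore of
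the form $\sum t_kP_{x_k}^{\otimes n}$ with $t_k>0$.

The matrix entries of $P_x^{\otimes n}$ span the forms of degree $n$.
Consequently
$$
\sum_kt_k\,\Phi(x_k)=\sum_i\Phi(p_i)
$$
for every form $\Phi$ of degree $n$. Taking $\Phi=F$ shows that each $x_k$
is one of the $p_i$. Taking a form which vanishes at all the $p_i$ but one
shows that every $p_i$ occurs. So $\ell(\rho)=N$, and
$L(2,n)\geq\delta_n$. \qed

\subsection{Numerical bounds}

The following inequality is of the classical Petrowsky--Comessatti type
(compare \cite{BDIM}). We include the short proof.

\begin{lemma}\label{pet}
For $l\geq1$ we have $\delta_{2l}\leq3l^2-2l+2$.
\end{lemma}

\begin{proof}
Let $F$ be a finite form of degree $2l$ with $N$ zeros. For small
$\eps>0$, the set $\{F\leq\eps\}\subset\Sigma$ is a compact surface with
boundary which retracts by deformation onto the zeros \cite{Du}. So its
Euler characteristic is $N$. Perturb $\eps x_0^{2l}-F$ to a real form
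$\tilde F$ defining a smooth complex curve, and let $Y$ be the double cover
$t^2=\tilde F$ of $Q$. The real part of $Y$ is the double of
$\{\tilde F\geq0\}$, and has Euler characteristic $2N$.

The branch curve has genus $(2l-1)^2$, so $\chi(Y)=6+2(2l-1)^2$. The direct
image of $\CO_Y$ is $\CO\oplus\CO(-l,-l)$, whence $b_1(Y)=0$ and
$h^{2,0}(Y)=(l-1)^2$. It follows that $h^{1,1}(Y)=6l^2-4l+4$. Conjugation
interchanges $H^{2,0}$ and $H^{0,2}$, and acts by $-1$ on the class of a
real ample divisor. The Lefschetz formula thus gives
$2N\leq2+(h^{1,1}(Y)-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
An operator supported on a product of subspaces can only be decomposed
within that product. So $L$ is non-decreasing in each argument, and for
the upper bound we may assume that $n=2k$. Put $\phi(l)=3l^2-2l+2$. By
Theorem~\ref{bound}, and Proposition~\ref{split} applied to $E$ alone,
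$$
L(2,2k)\leq2k+(2k+1)\gamma+\delta_{2(k-\gamma)}
$$
for some $\gamma$ with $0\leq\gamma\leq k$. If $\gamma<k$, then
$$
\phi(k)-\phi(k-\gamma)=\gamma(6k-3\gamma-2)\geq(2k+1)\gamma .
$$
If $\gamma=k$, then $\delta_0=0$ and $\phi(k)-(2k+1)k=(k-1)(k-2)\geq0$. In
either case Lemma~\ref{pet} gives $L(2,2k)\leq2k+\phi(k)=3k^2+2$.

Proposition~\ref{split}, with $E=1$ or $E=x_0$, gives
$\delta_n\geq n\lfloor n/2\rfloor$. Finally, let $f$ be a ternary form of
degree $2k$ as in $(*)$. After a projective transformation, all its zeros
lie in the open triangle where the three coordinates have the same sign.
Then $f(x_1^2,x_2^2,x_3^2)$ is a finite form of degree $4k$, with eight
zeros on $\Sigma$ for each zero of $f$. Hence
$\delta_{4k}\geq(\frac23-o(1))(4k)^2$. Since $\delta_n$ is
non-decreasing, both lower bounds follow from Theorem~\ref{th1}.
\end{proof}

\section{Larger systems}
\label{large}

When the factors are large, the finite set of product vectors need not be
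constructed by hand. A general linear section of the Segre variety already
contains enough of them.

\subsection{Product vectors in a general subspace}

The product vectors define an irreducible non-degenerate subvariety of
$\IP(H)$, of dimension $s$ and degree $\nu$. Put $r=d-s$. A general
subspace $V\subset H$ of dimension $r$ contains exactly $\nu$ lines of
product vectors, and these span $V$. Let $T$ be the smooth variety of such
subspaces, equipped with an ordering $v_1,\ldots,v_\nu$ of the lines.

We use the uniform position theorem in the following form
\cite[Ch.~III, \S1]{ACGH}: the monodromy group of the general hyperplane
section of an irreducible projective curve over $\C$ is the full symmetric
group. Applied to a general curve section of the Segre variety, it shows
that $T$ is irreducible.

\begin{lemma}\label{match}
At a general point $(V,v_i;V',v_i')$ of $T\times T$, the tensors
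$v_i\otimes v_i'$, $1\leq i\leq\nu$, span a space of dimension at least
$\min\{r^2,\nu-1\}$.
\end{lemma}

\begin{proof}
By a \emph{matching} we mean a set of pairs $(i,j)$ in which the first
indices are distinct and the second indices are distinct. Two copies of
the symmetric group act on the irreducible variety $T\times T$, and they
permute the matchings of a given size transitively. So at a general point
the rank of the tensors $v_i\otimes v_j'$ indexed by a matching depends
only on its size.

Let $M$ be the span of all the $v_i\otimes v_i'$, and let $k=\dim M$. Every
matching of size at least $k$ then has rank exactly $k$. Suppose that
$k\leq\nu-2$, and take $i\neq j$. Choose $k$ indices $l$ different from $i$
and $j$. The corresponding tensors $v_l\otimes v_l'$ span $M$. Adjoining
$(i,j)$ gives another matching, so $v_i\otimes v_j'\in M$. Thus $M$
contains all the $v_i\otimes v_j'$, and $M=V\otimes V'$ has dimension
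$r^2$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{th3}]
Complex conjugation acts on $T$. The pairs $(t,\bar t)$ form a totally
real submanifold of maximal dimension in $T\times T$, so they lie in no
proper subvariety. By Lemma~\ref{match}, there is therefore a subspace $V$
for which the operators $v_iv_i^*$ span a real vector space of dimension
$k\geq\min\{r^2,\nu-1\}$.

The convex cone generated by these operators has dimension $k$. It is not
covered by the finitely many subspaces spanned by $k-1$ of them, so we can
choose $\rho$ in the cone and outside all those subspaces. The range of
$\rho$ lies in $V$. Hence every decomposition of $\rho$ uses only multiples
of the $v_i$, and $\ell(\rho)\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), put $a=m-1$ and $b=n-1$, so that $r=ab+1$ and
$\nu=\binom{a+b}{a}$. We need $\nu\geq r^2+1$ for $a,b\geq7$. For $a=b=7$
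this reads $3432\geq2501$. Increasing $b$ by one multiplies the left side
by $1+a/(b+1)$, and the right side by at most $(1+1/b)^2\leq1+3/b$, which
is smaller. The same holds with $a$ and $b$ interchanged.

For (b) we have $r=2^N-N$ and $\nu=N!$, and $N!>4^N$ for $N\geq9$.

For (c), let $m\leq n$. If $m\geq8$, use (a). If $m\leq7$, then
Theorem~\ref{th2} gives $L(m,n)\geq L(2,n)\geq n^2/3\geq(mn)^2/147$.
\end{proof}

\section{Concluding Remarks}

The maximal length of a bipartite separable state is always of the order
of Carath\'eodory's bound, and it approaches that bound when both factors
are large. In the presence of a qubit it is governed instead by the real
points of curves on the quadric. The long states are not confined to a
set of measure zero. Indeed (\ref{closed}) holds for every system, so the
states of maximal length form a relatively open subset of the separable
states.

Some long states are easy to write down.

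\begin{example}
Let $n$ be even, and for $z\in\C$ put
$v(z)=(1,z)\otimes(1,z,\ldots,z^{n-1})$. Consider
$$
\rho=\sum_{a=1}^{n/2}\sum_{b=1}^{n}
v(ae^{2\pi ib/n})\,v(ae^{2\pi ib/n})^* .
$$
This matrix has integer entries and rank at most $n+1$. Up to a diagonal
change of basis in $\C^n$, the vectors $v(z)$ are the symmetric product
vectors of \S\ref{state}. The points which occur form regular $n$-gons on
$n/2$ circles of latitude. After a rotation they are the zeros of the form
$F=G^2+\eps^\kappa h$ in Proposition~\ref{split}, with $E=1$. They can be
separated by products of a polynomial of degree $n/2-1$ in $x_3$ and a
polynomial of degree $n/2$ in $x_1,x_2$. The argument of \S\ref{state}
therefore applies, and $\rho$ has length exactly $n^2/2$.
\end{example}

The states of \S\ref{state} are mixtures of spin coherent states, and they
have no other separable decompositions. It follows that the bounds of
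Theorem~\ref{th1} also hold for the maximal length of a separable state of
$n$ qubits supported on the symmetric subspace.

Several questions are left open. The first is the asymptotic behaviour of
$\delta_n/n^2$. If Petrowsky's bound for non-negative ternary forms is
asymptotically sharp, the proof of Theorem~\ref{th2} gives
$L(2,n)\sim\frac34n^2$. The second is the exact value of $L(2,4)$, which by
\cite{HK1} and Theorem~\ref{th2} lies between $10$ and $14$. The third is
the asymptotic constant for $L(m,n)$ with $m\geq3$ fixed, where the
spectral curve is replaced by a hypersurface in
$\IP_{m-1}\times\IP_{m-1}$. Finally, one may ask which finite curves are
spectral curves of positive pencils. In the language of \cite{MS}, this is
a question about the real part of the compactified Jacobian of the curve.

\end{document}
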